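\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\Id{\mathrm{Id}}
\newcommand\LL{\mathcal{L}}
\newcommand\ang[1]{\langle #1\rangle}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The heat kernel via the maximum principle]{The Heat Kernel on Asymptotically Hyperbolic Manifolds via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotically hyperbolic manifolds, heat kernel, maximum principle.}

\begin{abstract}
Chen and Hassell proved that the Davies-Mandouvalos estimate for the heat kernel of $\HH^{n+1}$ holds, at all times and all distances, on every asymptotically hyperbolic Cartan-Hadamard manifold with no eigenvalues and no resonance at the bottom of the spectrum. Their proof rests on microlocal constructions of the resolvent at low and high energy. We give a short proof of the full theorem by the parabolic maximum principle. A single explicit barrier reduces both the upper and the lower bound to an estimate at one pair of points. The only asymptotic information needed is that the curvature tends to $-1$ exponentially fast, and the lower bound needs no spectral assumption.
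\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold with nonnegative Laplacian $\Delta$. Its heat kernel $H(t,z,z')$, the integral kernel of $e^{-t\Delta}$, is the least positive solution of
\begin{equation}
(\partial_t+\Delta)u=0, \qquad u(0,\cdot)=\delta_{z'}.
\end{equation}
On $\RR^d$ it equals $(4\pi t)^{-d/2}e^{-r^2/4t}$, where $r=d(z,z')$. Gaussian bounds under general curvature assumptions go back to Cheng-Li-Yau \cite{CLY} and Li-Yau \cite{LY}. On a Cartan-Hadamard manifold, that is, a complete simply connected manifold of nonpositive sectional curvature, there is also a two-sided comparison \cite{DGM, CY}.

\begin{theorem}[Debiard-Gaveau-Mazet, Cheeger-Yau]\label{thm:comparison}
If the sectional curvatures of a Cartan-Hadamard manifold lie in $[K_1,K_2]$, $K_2\le0$, then its heat kernel lies between those of the simply connected spaces of the same dimension and constant curvatures $K_1$ and $K_2$, evaluated at the same $t$ and $r$.
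\end{theorem}

Unless $K_1=K_2$, these two bounds differ exponentially for large $t$ or $r$. This can be read off from the sharp estimate in constant curvature \cite{DM}.

\begin{theorem}[Davies-Mandouvalos]\label{thm:DM}
The heat kernel of $\HH^{n+1}$ is bounded above and below, for all $t>0$ and $r\ge0$, by positive multiples of
\begin{equation}\label{DM}
D(t,r)=t^{-(n+1)/2}\exp\Big(-\frac{n^2t}{4}-\frac{r^2}{4t}-\frac{nr}{2}\Big)(1+r+t)^{n/2-1}(1+r).
\end{equation}
\end{theorem}

We are concerned with manifolds that resemble $\HH^{n+1}$ only near infinity. Let $X$ be the interior of a compact manifold $\overline X$ with boundary, of dimension $n+1\ge2$, and let $x$ be a boundary defining function. A metric $g$ on $X$ is \emph{asymptotically hyperbolic} if $\bar g=x^2g$ extends to a smooth metric on $\overline X$ with $|dx|_{\bar g}=1$ on the boundary. Write
$$
R(\lambda)=(\Delta-n^2/4-\lambda^2)^{-1},\qquad \Im\lambda<0.
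$$
As in \cite{CH}, we say that there are \emph{no eigenvalues and no resonance at the bottom of the spectrum} if $\Delta$ has no $L^2$ eigenvalues and $R(\lambda)$, as a map from test functions to distributions, continues holomorphically to a neighbourhood of $\lambda=0$. Our purpose is to give an elementary proof of the main theorem of \cite{CH}.

\begin{theorem}[Chen-Hassell]\label{thm:main}
Suppose that $X$ is asymptotically hyperbolic and Cartan-Hadamard, of dimension $n+1$, and has no eigenvalues and no resonance at the bottom of the spectrum. Then there are $c,C>0$ such that
$$
c\,D(t,r)\le H(t,z,z')\le C\,D(t,r),\qquad r=d(z,z'),
$$
for all $t>0$ and all $z,z'\in X$.
\end{theorem}

The compactification enters only through the following consequence. Fix $p\in X$ and put $\rho=d(p,\cdot)$. Then for some $\kappa>0$ the sectional curvatures satisfy
\begin{equation}\label{decay}
|K(\Pi)+1|\le Ce^{-\kappa\rho(z)}\quad\text{for every $z\in X$ and every $2$-plane }\Pi\subset T_zX.
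\end{equation}
We deduce Theorem~\ref{thm:main} from a statement about all manifolds with this property.

\begin{theorem}\label{thm:general}
Let $X$ be a Cartan-Hadamard manifold of dimension $n+1\ge2$ satisfying \eqref{decay}.
\begin{itemize}
\item[(i)] The upper bound $H\le CD$ holds for all $t,z,z'$ if and only if
\begin{equation}\label{onepoint}
H(t,p,p)=O\big(t^{-3/2}e^{-n^2t/4}\big),\qquad t\to\infty.
\end{equation}
\item[(ii)] The lower bound $H\ge cD$ holds for all $t,z,z'$.
\end{itemize}
\end{theorem}

\begin{remark}
The spectral assumptions are used only to verify \eqref{onepoint}. Theorems~\ref{thm:comparison} and~\ref{thm:DM} are not used at all, so the argument also reproves the Davies-Mandouvalos estimate.
\end{remark}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{CH}. It writes $H$ as a contour integral of the resolvent and applies steepest descent, with the $(t,r)$ quadrant divided into five regions. This requires the $0$-calculus of Mazzeo-Melrose \cite{MM}, the high energy parametrix of Melrose-S\'a Barreto-Vasy \cite{MSV} and, for the lower bound, positivity of the leading coefficients of the resolvent at infinity. None of these is needed here. Our tools are the Riccati equation, the maximum principle and basic spectral theory.

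Several ideas in the proof come from earlier work. Transplanting a radial kernel and applying the maximum principle is the method of \cite{DGM, CY}. The reduction of global bounds to a bound at a central point follows the plan of Grigor'yan and Saloff-Coste \cite{GS} for manifolds with ends. Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS} estimate the heat kernel at such a point through a derivative of the resolvent, as we do. A related result of Ganguly and Pinchover \cite{GP} derives the equivalence of two heat kernels from hypotheses at one point, when the operators differ by a compactly supported potential.

What we add is the barrier. A transplanted hyperbolic kernel with pole $z'$ fails to solve the heat equation on $X$, with a relative error that decays away from $p$ rather than from $z'$, and that grows with $r/t$. We absorb this error, uniformly in $z'$, by means of the bounded function
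\begin{equation}\label{key}
4e^{-\delta\tau}-e^{-2\delta\rho},\qquad \tau(z)=\rho(z)+\rho(z')-d(z,z'),
\end{equation}
where $\delta>0$ is small. This function increases along every geodesic issuing from $z'$: the first term is responsible while the geodesic approaches $p$, and the second once it recedes.

The paper is organized as follows. Section~\ref{sec:geometry} contains the one geometric estimate that we need. Bounded times are treated in Section~\ref{sec:short}. In Section~\ref{sec:barrier} we construct the barrier and reduce each bound to one pair of points. The upper and lower bounds are completed in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Section~\ref{sec:open} poses a question.

\section{Distance functions on asymptotically hyperbolic manifolds}\label{sec:geometry}

We first check that an asymptotically hyperbolic metric satisfies \eqref{decay}. The formula for a conformal change of metric gives
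$$
K_g(\Pi)=-|dx|^2_{\bar g}+x\operatorname{tr}_\Pi\operatorname{Hess}_{\bar g}x+x^2K_{\bar g}(\Pi)=-1+O(x).
$$
In a collar $[0,x_0]\times\partial\overline X$, the curve $s\mapsto(s,y)$, $x\le s\le x_0$, has $g$-length at most $C\log(x_0/x)$. Hence $\rho\le C+C\log(x_0/x)$ there, and $x\le Ce^{-\kappa\rho}$ for some $\kappa>0$.

From now on $X$ is any Cartan-Hadamard manifold satisfying \eqref{decay}. Decreasing $\kappa$ if necessary, we write
$$
\kappa=3\delta,\qquad 0<\delta\le 1/5.
$$
We regard the pole $z'$ as a parameter, and set $r=d(\cdot,z')$ and $\ell=\rho(z')$. Spatial derivatives act on $z$, with $\partial_r=\nabla r\cdot\nabla$, and a prime on a function denotes its $r$-derivative. \emph{Constants never depend on $t$, $z$ or $z'$.} We write $\ang{r}=(1+r^2)^{1/2}$, and $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants. We compute where $r>0$; the resulting inequalities for $C^2$ functions extend to the pole by continuity.

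Define $m$ by
\begin{equation}\label{m}
-\Delta r=n\coth r+m,\quad\text{so that}\quad \Delta f(r)=-f''-(n\coth r+m)f'.
\end{equation}
On hyperbolic space $m=0$. On $X$ it is small away from $p$, wherever the pole may be.

\begin{lemma}\label{lem:m}
We have $|m|\le C e^{-3\delta\rho}\tanh r$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,r]\to X$ be the unit speed geodesic from $z'$ to $z$. Let $S(s)$ be the Hessian of $d(\cdot,z')$ at $\gamma(s)$, restricted to $\dot\gamma^\perp$ and written in a parallel orthonormal frame. We recall (see \cite{Petersen}) that $S\ge0$ because $K\le0$, that $S=s^{-1}\Id+O(s)$ as $s\to0$, and that $\dot S+S^2+\mathcal R=0$, where $\mathcal R$ is the Jacobi curvature operator along $\gamma$. Thus $E=S-(\coth s)\Id$ satisfies
$$
\dot E=-\big(S+(\coth s)\Id\big)E-(\mathcal R+\Id),\qquad E(0)=0.
$$
Since $S+(\coth s)\Id\ge\Id$, the Hilbert-Schmidt norm obeys $\frac{d}{ds}|E|\le-|E|+|\mathcal R+\Id|$ almost everywhere. By \eqref{decay} and $\rho(\gamma(s))\ge\rho(z)-(r-s)$,
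$$
|E(r)|\le C\int_0^re^{-(r-s)}e^{-3\delta\rho(\gamma(s))}\,ds\le Ce^{-3\delta\rho(z)}\int_0^re^{-(1-3\delta)s}\,ds.
$$
The last integral is at most $C\tanh r$, and $m=\operatorname{tr}E(r)$.
\end{proof}

Taking $z'=p$ we obtain
\begin{equation}\label{Deltarho}
\Delta\rho=-n+O(e^{-3\delta\rho}),\qquad\rho\ge1.
\end{equation}
We call $u$ a \emph{supersolution} if $(\partial_t+\Delta)u\ge0$, and a \emph{subsolution} if $(\partial_t+\Delta)u\le0$. The maximum principle will be used in the following standard form.

\begin{lemma}\label{lem:max}
Let $\Omega\subset X$ be open. Let $u$ be bounded and continuous on $[t_0,t_1]\times\overline\Omega$, and a subsolution on $(t_0,t_1]\times\Omega$. If $u\le0$ for $t=t_0$ and on $[t_0,t_1]\times\partial\Omega$, then $u\le0$.
\end{lemma}

\begin{proof}
By \eqref{Deltarho} there is a constant $C>\sup|\Delta\ang{\rho}|$. For $\epsilon>0$, the function $u_\epsilon=u-\epsilon(\ang{\rho}+C(t-t_0))$ satisfies $(\partial_t+\Delta)u_\epsilon<0$ and tends to $-\infty$ as $\rho\to\infty$. If it were positive somewhere, it would attain its maximum in $(t_0,t_1]\times\Omega$. At that point $(\partial_t+\Delta)u_\epsilon\ge0$, a contradiction. Now let $\epsilon\to0$.
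\end{proof}

\section{The heat kernel for bounded times}\label{sec:short}

For bounded times, radial barriers suffice.

\begin{proposition}\label{prop:short}
For each $T>0$ we have $H\asymp D$ on $(0,T]\times X\times X$, with constants depending on $T$.
\end{proposition}

\begin{proof}
Since $\rho\ge|r-\ell|$, Lemma~\ref{lem:m} gives
$$
\frac{|m|}{2}\le\mu(r):=\frac{C\tanh r}{\cosh(3\delta(r-\ell))}.
$$
Define
$$
U_\pm(t,z,z')=(4\pi t)^{-(n+1)/2}e^{-r^2/4t+f_\pm(r)},\qquad f_\pm(r)=\frac n2\log\frac{r}{\sinh r}\pm\int_0^r\mu(s)\,ds.
$$
As $\int_0^\infty\mu$ is bounded independently of $\ell$, we have $e^{f_\pm}\asymp(1+r)^{n/2}e^{-nr/2}$. Hence $U_\pm\asymp D$ for $t\le T$. Also $|f_\pm'|\le C\tanh r$ and $|f_\pm''|\le C$. In particular $f_\pm'(0)=0$, so the $z$-derivatives of $U_\pm$ of order at most two are continuous across $z=z'$. By \eqref{m},
\begin{align*}
\frac{(\partial_t+\Delta)U_\pm}{U_\pm}
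&=\frac rt\Big(f_\pm'+\frac{n\coth r+m}{2}-\frac{n}{2r}\Big)-f_\pm''-(f_\pm')^2-(n\coth r+m)f_\pm'\\
&=\frac rt\Big(\frac m2\pm\mu\Big)+O(1).
\end{align*}
So for $C_0$ large, $e^{C_0t}U_+$ is a supersolution and $e^{-C_0t}U_-$ is a subsolution.

For $0\le h\in C_c^\infty(X)$, the same is then true of
$$
u_\pm(t,z)=e^{\pm C_0t}\int_XU_\pm(t,z,z')h(z')\,dg(z').
$$
These functions are bounded for $t\le T$ and tend uniformly to $h$ as $t\to0$, because $U_\pm$ is the Euclidean Gaussian multiplied by $1+O(r)$. The solution $e^{-t\Delta}h$ has the same two properties, so Lemma~\ref{lem:max} yields $u_-\le e^{-t\Delta}h\le u_+$. Since $h$ is arbitrary, $e^{-C_0t}U_-\le H\le e^{C_0t}U_+$.
\end{proof}

A local Harnack inequality follows.

\begin{corollary}\label{cor:harnack}
For each compact $B\subset X$ there is a constant $C_B$ such that
$$
H(t,z,z')\le C_BH(t+2,y,y'),\qquad t\ge1,\quad z,z',y,y'\in B.
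$$
\end{corollary}

\begin{proof}
If $|r_1-r_2|\le\operatorname{diam}B$ then $D(1,r_1)\le CD(2,r_2)$. Hence $H(1,z,\cdot)\le CH(2,y,\cdot)$ on $X$. Applying $e^{-(t-1)\Delta}$ gives $H(t,z,z')\le CH(t+1,y,z')$. Now repeat the argument in the other variable.
\end{proof}

\section{A barrier for large times}\label{sec:barrier}

\subsection*{The model kernel}
We start from the classical spherical function
$$
\varphi(r)=\int_0^\pi(\cosh r-\sinh r\cos\theta)^{-n/2}\sin^{n-1}\theta\,d\theta.
$$
Up to a constant, it is the spherical mean of the eigenfunction $x^{n/2}$ on the upper half-space model of $\HH^{n+1}$. It is smooth, even and positive, and
\begin{equation}\label{phi}
\varphi''+n(\coth r)\varphi'+\frac{n^2}{4}\varphi=0,\qquad\varphi\asymp(1+r)e^{-nr/2}.
\end{equation}
The estimate holds because $\cosh r-\sinh r\cos\theta\asymp e^r(e^{-2r}+\theta^2)$ for $r\ge1$. Put
$$
v=\varphi\sinh^{n/2}r,\qquad a=\frac{2v'}{v}=n\coth r+\frac{2\varphi'}{\varphi}.
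$$
By \eqref{phi}, $v''=\frac14n(n-2)v/\sinh^2r$, and $v\asymp r$ for $r\ge1$. So $(rv'-v)'=rv''$ is integrable at infinity, and $rv'-v$ is bounded. Since $ra-2=2(rv'-v)/v$, and $ra\to n$ as $r\to0$, we obtain
\begin{equation}\label{a}
|ra-2|\le C\ang{r}^{-1},\qquad r>0.
\end{equation}
In particular $\varphi'/\varphi$ is bounded. Our model kernel is the smooth function
$$
k=e^{-n^2t/4}\varphi\,GQ,\qquad G=t^{-3/2}e^{-r^2/4t},\qquad Q=(1+r^2/t^2)^{(n-2)/4}.
$$
For $t\ge1$ we have $Q\asymp((1+r+t)/t)^{n/2-1}$, and therefore
\begin{equation}\label{kD}
k\asymp D,\qquad t\ge1.
\end{equation}

\subsection*{The barrier}
We shall correct $k$ using two bounded functions. The first is
$$
\psi_0(r)=\int_r^\infty v(s)^{-2}\int_0^sv(\sigma)^2\ang{\sigma}^{-4}\,d\sigma\,ds.
$$
It is smooth and even, because $v^2/r^n$ is smooth, even and positive. For $s\ge1$ the inner integral is comparable to $1$ and $v(s)^2\asymp s^2$. Thus
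\begin{equation}\label{psi0}
-\psi_0''-a\psi_0'=\ang{r}^{-4},\qquad\psi_0\asymp\ang{r}^{-1},\qquad|\psi_0'|\le C\ang{r}^{-2}.
\end{equation}
The second is \eqref{key}, cut off near the pole:
$$
\psi_1=\chi(r)\big(4e^{-\delta\tau}-e^{-2\delta\rho}\big),\qquad\tau=\rho+\ell-r.
$$
Here $\chi$ is a fixed smooth function, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. The triangle inequality gives $0\le\tau\le2\rho$.

\begin{proposition}\label{prop:barrier}
There are constants $A,\Lambda>0$ and $T\ge2$ such that, for every pole $z'$, the function
\begin{equation}\label{psi}
\psi=A\big(\psi_0(r)-4t^{-1/4}\big)+\psi_1
\end{equation}
satisfies $|\psi|\le\Lambda$ for $t\ge1$, and $(\psi+\alpha)k$ is a supersolution on $\{t\ge T,\ \rho\ge T\}$ for every constant $\alpha\in[-2\Lambda,2\Lambda]$.
\end{proposition}

\begin{proof}
We work where $t\ge2n$ and $\rho\ge1$. For any function $u$,
\begin{equation}\label{conj}
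(\partial_t+\Delta)(uk)=k\,(\LL u+Vu),\qquad\LL=\partial_t+\Delta+b\,\partial_r,
\end{equation}
where $V=k^{-1}(\partial_t+\Delta)k$ and
\begin{equation}\label{b}
b=-\frac{2k'}{k}=n\coth r-a+\beta,\qquad\beta=\frac rt-\frac{(n-2)r}{t^2+r^2}\in\Big[\frac{r}{2t},\frac{2r}{t}\Big].
\end{equation}
Note that $|b|\le C(1+r/t)$. We measure all terms against the weight
$$
\omega=\ang{r}^{-4}+t^{-5/4}+(1+r/t)e^{-2\delta\rho},
$$
and write $o(\omega)$ for a quantity whose ratio to $\omega$ tends to $0$ as $\min(t,\rho)\to\infty$, uniformly in $z$ and $z'$. Since $t^{-1}\ang{r}^{-1}=t^{-1/16}(\ang{r}^{-4})^{1/4}(t^{-5/4})^{3/4}$, we have
\begin{equation}\label{small}
\frac{1}{t\ang{r}}+\frac1{t^2}+\Big(1+\frac rt\Big)e^{-3\delta\rho}\le\big(t^{-1/16}+t^{-3/4}+e^{-\delta\rho}\big)\,\omega=o(\omega).
\end{equation}
We will show that $V=o(\omega)$, whereas $\LL\psi\ge\delta^2\omega+o(\omega)$.

\smallskip\noindent\textbf{Step 1: the error $V$.}
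Equations \eqref{m} and \eqref{phi} give
$$
V=\frac{(\partial_t-\partial_r^2-a\partial_r)(GQ)}{GQ}+\frac{mb}{2}.
$$
Now $\partial_tG=G''+2G'/r$ and $G'/G=-r/2t$. Also $\partial_tQ+(r/t)Q'=0$, as $Q$ is a function of $r/t$. Hence
$$
V=\frac{ra-2}{2t}-\frac{Q''+aQ'}{Q}+\frac{mb}{2}.
$$
From $Q'/Q=(n-2)r/(2t^2+2r^2)$ and the boundedness of $ra$, the middle term is $O(t^{-2})$. So $V=o(\omega)$ by \eqref{a}, Lemma~\ref{lem:m} and \eqref{small}.

\smallskip\noindent\textbf{Step 2: the radial term.}
By \eqref{m}, \eqref{b}, \eqref{psi0} and \eqref{small},
\begin{equation}\label{Lpsi0}
\LL\big(\psi_0-4t^{-1/4}\big)=\ang{r}^{-4}+t^{-5/4}+(\beta-m)\psi_0'=\ang{r}^{-4}+t^{-5/4}+o(\omega).
\end{equation}

\smallskip\noindent\textbf{Step 3: the nonradial term.}
By \eqref{a} we can fix $r_0>2$ such that $|a|\le\delta$ for $r\ge r_0$. Suppose first that $r\ge r_0$. Then, as $n\ge1\ge5\delta$,
\begin{equation}\label{blower}
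b\ge n-\delta+\frac{r}{2t}\ge4\delta.
\end{equation}
Put $q=1-\nabla r\cdot\nabla\rho\ge0$ and $\mathcal E=e^{-2r}+e^{-3\delta\rho}$. We have
$$
\partial_r\rho=1-q,\qquad\partial_r\tau=-q,\qquad|\nabla\tau|^2=2q.
$$
By Lemma~\ref{lem:m} and \eqref{Deltarho}, both $\Delta r$ and $\Delta\rho$ equal $-n+O(\mathcal E)$, so $\Delta\tau=O(\mathcal E)$. The identity $\LL e^{-f}=-e^{-f}(\LL f+|\nabla f|^2)$ now gives
\begin{align*}
\LL\big(4e^{-\delta\tau}\big)&=4\delta e^{-\delta\tau}(b-2\delta)q+O(\mathcal E),\\
\LL\big(-e^{-2\delta\rho}\big)&=2\delta e^{-2\delta\rho}(b-n+2\delta)-2\delta e^{-2\delta\rho}bq+O(\mathcal E).
\end{align*}
The two terms containing $q$ have nonnegative sum, because $\tau\le2\rho$ and $b-2\delta\ge b/2$. Also $b-n+2\delta\ge\delta+r/2t$ by \eqref{blower}. Therefore, for some constant $C_1$,
\begin{equation}\label{Lpsi1}
\LL\psi_1\ge\delta^2(1+r/t)e^{-2\delta\rho}-C_1\ang{r}^{-4}-C_1e^{-3\delta\rho}.
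\end{equation}
For $r\le r_0$ the function $\LL\psi_1$ is bounded, since $\psi_1=0$ for $r\le1$, while $\Delta r$, $\Delta\rho$ and $b$ are bounded for $1\le r\le r_0$. So \eqref{Lpsi1} holds for all $r$ after increasing $C_1$.

\smallskip\noindent\textbf{Conclusion.}
Take $A=C_1+1$, and then $\Lambda$ such that $|\psi|\le\Lambda$ for $t\ge1$ and all $z,z'$. By \eqref{Lpsi0} and \eqref{Lpsi1}, $\LL\psi\ge\delta^2\omega+o(\omega)$. By Step 1 we can therefore choose $T\ge2n$ so that $\LL\psi\ge3\Lambda|V|$ whenever $t,\rho\ge T$. Now apply \eqref{conj} with $u=\psi+\alpha$.
\end{proof}

\subsection*{Reduction to one pair of points}
The barrier works outside a ball about $p$ that does not depend on the pole. We can therefore use it twice, once in each variable.

\begin{proposition}\label{prop:reduction}
Let $y,y'\in X$.
\begin{itemize}
\item[(i)] If $H(t,y,y')\le Ct^{-3/2}e^{-n^2t/4}$ for all large $t$, then $H\le C'D$ everywhere.
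\item[(ii)] If $H(t,y,y')\ge ct^{-3/2}e^{-n^2t/4}$ for all large $t$, with $c>0$, then $H\ge c'D$ everywhere, with $c'>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T$ be as in Proposition~\ref{prop:barrier}, and put $B=\{\rho\le T\}$ and $k_\pm=(2\Lambda\pm\psi)k$. On $\{t\ge T,\ \rho\ge T\}$, $k_+$ is a supersolution, $k_-$ is a subsolution, and $k_\pm\asymp D$ by \eqref{kD}.

(i) On $B\times B$ we have $D\asymp t^{-3/2}e^{-n^2t/4}$ for $t\ge1$. So $H\le CD$ on $B\times B$ for all $t>0$: use Corollary~\ref{cor:harnack} on $B\cup\{y,y'\}$ for large $t$, and Proposition~\ref{prop:short} for the remaining $t$.

We claim that, for any $Y\subset X$, a bound $H\le CD$ on $(0,\infty)\times B\times Y$ implies such a bound on $(0,\infty)\times X\times Y$. For $t\le T$ this is Proposition~\ref{prop:short}. Next, there is a constant $C$ such that, for every $z'\in Y$,
$$
H(\cdot,\cdot,z')\le Ck_+\quad\text{on }\{t=T,\ \rho\ge T\}\cup\{t\ge T,\ \rho=T\}.
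$$
This follows from Proposition~\ref{prop:short} on the first set, and from the assumed bound on the second. Both sides are bounded on $[T,t_1]\times X$ for each $t_1$. By Lemma~\ref{lem:max} the inequality holds throughout $\{t\ge T,\ \rho\ge T\}$, which proves the claim.

The claim with $Y=B$ gives the bound on $X\times B$. By symmetry it holds on $B\times X$, and the claim with $Y=X$ gives it on $X\times X$.

(ii) The same argument applies, with $H\ge cD$ in place of $H\le CD$ and $H\ge ck_-$ in place of $H\le Ck_+$.
\end{proof}

\section{Upper bound on the heat kernel}\label{sec:upper}

Part (i) of Theorem~\ref{thm:general} follows from Proposition~\ref{prop:reduction}(i), the necessity of \eqref{onepoint} being clear. The next proposition then gives the upper bound in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
If $X$ has no eigenvalues and no resonance at the bottom of the spectrum, then \eqref{onepoint} holds.
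\end{proposition}

\begin{proof}
We first recall why $P=\Delta-n^2/4$ is nonnegative. Let $0<\epsilon<n$. By \eqref{Deltarho}, every real $u\in C_c^\infty(X)$ supported outside a sufficiently large ball satisfies
$$
(n-\epsilon)\|u\|_{L^2}^2\le-\int_Xu^2\Delta\rho\,dg\le2\|u\|_{L^2}\|\nabla u\|_{L^2}.
$$
Removing a ball and imposing Dirichlet conditions does not change the essential spectrum \cite{DL}, so the essential spectrum of $\Delta$ lies in $[n^2/4,\infty)$. As there are no eigenvalues, $P\ge0$.

Fix $0\le h\in C_c^\infty(X)$ with integral $1$. For $s>0$ let
$$
F(s)=\big(R(-is)h,h\big)=\big((P+s^2)^{-1}h,h\big),\quad\text{so that}\quad F'(s)=-2s\big((P+s^2)^{-2}h,h\big).
$$
Since there is no resonance, $F'$ is bounded on $(0,1]$. We have $e^{-\sigma}\le2(1+\sigma)^{-2}$ for $\sigma\ge0$, so the spectral theorem gives, for $t\ge1$,
$$
\big(e^{-tP}h,h\big)\le2t^{-2}\big((P+t^{-1})^{-2}h,h\big)=t^{-3/2}\,|F'(t^{-1/2})|\le Ct^{-3/2}.
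$$
Finally, Corollary~\ref{cor:harnack} gives $H(t,p,p)\le C\big(e^{-(t+2)\Delta}h,h\big)\le Ct^{-3/2}e^{-n^2t/4}$.
\end{proof}

\section{Lower bound on the heat kernel}\label{sec:lower}

The lower bound at one pair of points comes from the same barrier, with a different choice of $\alpha$.

\begin{proposition}\label{prop:lower}
There are $y\in X$ and $c>0$ such that $H(t,y,p)\ge ct^{-3/2}e^{-n^2t/4}$ for all large $t$.
\end{proposition}

\begin{proof}
Take $z'=p$, so that $r=\rho$ and $\tau=0$. For $\rho\ge T$, \eqref{psi} reads
$$
\psi=\eta(\rho)-4At^{-1/4},\qquad\eta(\rho)=4+A\psi_0(\rho)-e^{-2\delta\rho}.
$$
Letting $t\to\infty$ shows that $|\eta|\le\Lambda$. Since $\psi_0(\rho)\asymp\rho^{-1}$, the function $\eta$ tends to $4$ and exceeds $4$ for large $\rho$. So there are $T\le\rho_1<\rho_2$ with $\eta(\rho_1)>\eta(\rho_2)$. Choose $\alpha$ strictly between these two values, and then $T_1\ge T$ with $4AT_1^{-1/4}\le\eta(\rho_1)-\alpha$.

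By Proposition~\ref{prop:barrier}, $u=(\alpha-\psi)k$ is a subsolution on $\{t\ge T_1,\ \rho\ge\rho_1\}$. It is nonpositive where $\rho=\rho_1$. At $t=T_1$ we have $u\le2\Lambda k\le CH(T_1,\cdot,p)$, by \eqref{kD} and Proposition~\ref{prop:short}. Lemma~\ref{lem:max} gives $u\le CH(\cdot,\cdot,p)$ on the whole region. At any point $y$ with $\rho(y)=\rho_2$, we conclude that
\[
CH(t,y,p)\ge\big(\alpha-\eta(\rho_2)\big)\,k(t,\rho_2)\ge ct^{-3/2}e^{-n^2t/4},\qquad t\ge T_1.\qedhere
\]
\end{proof}

Together with Proposition~\ref{prop:reduction}(ii), this proves part (ii) of Theorem~\ref{thm:general}. The proofs of Theorems~\ref{thm:general} and~\ref{thm:main} are complete.

\section{An open problem}\label{sec:open}

Chen and Hassell suggest in \cite{CH} that absence of conjugate points might replace the Cartan-Hadamard assumption. We have used the sign of the curvature only for the smoothness of $d(z,z')^2$ and for the inequality $S\ge0$ in Lemma~\ref{lem:m}. The first of these holds on every complete simply connected manifold without conjugate points. For such manifolds, their suggestion would thus follow from a positive answer to a purely geometric question.

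\begin{question}
Does Lemma~\ref{lem:m} hold, for some $\delta>0$, on every simply connected asymptotically hyperbolic manifold without conjugate points?
\end{question}

\end{document}
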